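\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\newtheorem*{Conventionx}{Convention}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eAut}{\overline{\Aut}}

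\begin{document}

\title{Extra automorphisms of unnodal Enriques surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G. Martin showed that the $2$-congruence subgroup of the Weyl group of $E_{10}$ has index $1$, $2$ or $4$ in the automorphism group of an unnodal Enriques surface, and index $1$ if the surface is generic or is ordinary in characteristic $2$. In this article, we give a short proof of these results which needs no classification of rational elliptic surfaces, no periods and no lifting to characteristic $0$. The proof also shows that the quotient group acts faithfully on the bicanonical form, so that it is always cyclic.
\end{abstract}
\maketitle

\begin{Conventionx}
The ground field $k$ is algebraically closed of characteristic $p\geq 0$. For $p=2$, ``Enriques surface'' means ``ordinary Enriques surface''. Thus, every Enriques surface $X$ has an \'etale double cover $\pi\colon Y\to X$ by a K3 surface. We write $\iota$ for the covering involution.
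\end{Conventionx}

Let $W$ be the Weyl group of the lattice $E_{10}$ and let $W(2)$ be the kernel of its action on $E_{10}/2E_{10}$. If an Enriques surface $X$ is \emph{unnodal}, meaning that it has no $(-2)$-curves, then the action on $\Num(X)\cong E_{10}$ gives inclusions
$$
W(2)\subseteq \Aut(X)\subseteq W.
$$
The first goes back to A. Coble (see \cite{Coble}, \cite{Allcock}), and the second is contained in \cite{MukaiNamikawa} and \cite{DolgachevMartin}. The finite group $\eAut(X):=\Aut(X)/W(2)$ is called the \emph{extra automorphism group} of $X$. Our aim is a short proof of the two main theorems of G. Martin's article \cite{Martin}.

\begin{MainTheorem}\label{mainA}
For every unnodal Enriques surface $X$, the order of $\eAut(X)$ is $1$, $2$ or $4$. It is $1$ if $p=2$.
\end{MainTheorem}

\begin{MainTheorem}\label{mainB}
A generic Enriques surface $X$ is unnodal and satisfies $\Aut(X)=W(2)$.
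\end{MainTheorem}

We prove Theorem \ref{mainB} in the refined form given in \cite{Martin}: in the $10$-dimensional base of a modular family, the unnodal surfaces with $|\eAut(X)|\geq 2$ (resp.\ $\geq 4$) lie in a closed subset of dimension at most $5$ (resp.\ $2$), see Corollary \ref{CorollaryB}. On the way from the first theorem to the second, we obtain the following sharpening of Theorem \ref{mainA}.

\begin{MainTheorem}\label{mainC}
For every unnodal Enriques surface $X$, the kernel of the action of $\Aut(X)$ on $H^0(X,\omega_X^{\otimes 2})$ is $W(2)$. In particular, $\eAut(X)$ is cyclic.
\end{MainTheorem}

\begin{Remark}
For very general complex Enriques surfaces, the equality $\Aut(X)=W(2)$ is due to W. Barth and C. Peters \cite{BarthPeters} and to V. V. Nikulin \cite{Nikulin}. Families constructed by H. Ohashi \cite{Ohashi} show that, over $\CC$, the groups $\ZZ/2\ZZ$ and $\ZZ/4\ZZ$ occur with $5$ and $2$ moduli (see \cite[Section 6]{Martin}). Whether $(\ZZ/2\ZZ)^2$ occurs is left open in \cite{Martin}. Theorem \ref{mainC} shows that it does not, and we have not found this in the literature.
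\end{Remark}

\begin{Remark}
We keep the plan of \cite{Martin} for Theorem \ref{mainA}: the group $\eAut(X)$ is a $2$-group, so it fixes one of the $527$ classes of elliptic fibrations and can be read off from the base of that fibration. The three long parts of Martin's proof are replaced as follows.
\begin{itemize}
\item In \cite{Martin}, the action on the base is bounded by tabulating Weierstra{\ss} equations with symmetries, separately for $p=3$. We use the residues of two $2$-forms along the half-fibers (Proposition \ref{base}). This also disposes of elements of order $3$, $5$ and $7$.
\item In \cite{Martin}, the orders $17$ and $31$ are excluded in four cases, using periods, lifting theorems of J. Jang and T. Srivastava, and the lattices of supersingular K3 surfaces. We use the parity of a Lefschetz number, in all characteristics at once (Proposition \ref{large}).
\item In \cite{Martin}, the dimension bounds come from a comparison of the deformations of $X$ with those of a Jacobian fibration. We bound the invariants in $H^1(X,T_X)$ directly (Lemma \ref{tangent}).
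\end{itemize}
No result of \cite{Martin} is used as an input. The arguments that we adapt from it are proved in full and credited where they appear.
\end{Remark}

The article is organized as follows: Section \ref{generalities} lists the standard facts that we use and describes how $W(2)$ acts on the K3 cover. Section \ref{fibrations} treats the automorphisms that preserve an elliptic fibration. Theorems \ref{mainA} and \ref{mainC} are proved in Section \ref{automorphisms}, and Theorem \ref{mainB} in Section \ref{moduli}.

\section{Generalities on unnodal Enriques surfaces}\label{generalities}

Until the end of Section \ref{automorphisms}, $X$ is an unnodal Enriques surface and $L=\Num(X)=\Pic(X)/\langle K_X\rangle$. The lattice $L\cong E_{10}$ is even and unimodular of signature $(1,9)$, and $W$ is the group of its isometries that preserve the positive cone. A \emph{null vector} is a primitive isotropic vector in the closure of this cone.

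\subsection{Elliptic fibrations}\label{fibrationfacts}
We use the following standard facts (see \cite[Chapters III and V]{CossecDolgachev}):
\begin{itemize}
\item Every class in the open positive cone is ample.
\item Every null vector $f$ is the class of a \emph{half-fiber}, that is, of a curve $F$ such that $2F$ is a fiber of an elliptic fibration $\phi\colon X\to\PP^1$. The fibration is determined by $f$. Its fibers are irreducible, and they are reduced apart from the double fibers.
\item If $p\neq 2$, then $\phi$ has exactly two half-fibers $F$ and $F'$, and $K_X\sim F'-F\sim F-F'$. Each is a smooth or nodal cubic, on which $\omega_X$ restricts to a line bundle of order $2$.
\item If $p=2$, then $K_X\sim 0$ and $\phi$ has exactly one half-fiber. It is an ordinary elliptic curve or a nodal cubic.
\item The curve $\pi^{-1}(F)$ is a fiber of an elliptic fibration $\psi\colon Y\to\PP^1$. The involution $\iota$ acts non-trivially on the base of $\psi$, and $\phi$ is the quotient of $\psi$ by $\iota$.
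\end{itemize}

\subsection{The numerical lattice}
The space $V=L/2L$ carries the non-degenerate quadratic form $q(\bar x)=x^2/2 \bmod 2$. We call $v\in V$ \emph{singular} if $v\neq0$ and $q(v)=0$. A \emph{hyperbolic plane} is a sublattice $U\subseteq L$ spanned by null vectors $f_1,f_2$ with $f_1.f_2=1$. Every null vector lies in such a plane. We set $\sigma_U=\id_U\oplus-\id_{U^\perp}$.

The first two of the following known results underlie the definition of $\eAut(X)$. The last two concern only the lattice $E_{10}$.

\begin{Theorem}[\cite{MukaiNamikawa}, \cite{DolgachevMartin}]\label{faithful}
The homomorphism $\Aut(X)\to W$ is injective.
\end{Theorem}

\begin{Theorem}[{\cite{Coble}, \cite[Section 2]{Allcock}}]\label{coble}
The involutions $\sigma_U$ generate $W(2)$.
\end{Theorem}

\begin{Proposition}[{\cite{BarthPeters}, see also \cite[Section 2]{Allcock}}]\label{orbits}
Reduction modulo $2$ is a bijection from the set of $W(2)$-orbits of null vectors to the set of singular vectors of $V$. There are $527=17\cdot 31$ of these.
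\end{Proposition}

\subsection{The action on the K3 cover}
Every automorphism of $X$ has two lifts to $Y$, and they commute with $\iota$. Let $H^2(Y)$ be $\ell$-adic cohomology with $\QQ_\ell$-coefficients for some $\ell\neq p$, and let
$$
N=(\pi^*L)^\perp\subseteq H^2(Y),\qquad \dim N=22-10=12.
$$
For a lift $\tilde g$ of $g\in\Aut(X)$ with graph $\Gamma_{\tilde g}\subseteq Y\times Y$, the Lefschetz formula reads
\begin{equation}\label{lefschetz}
\Gamma_{\tilde g}.\Delta=2+\tr(g\mid L)+\tr(\tilde g\mid N).
\end{equation}
In particular, $\tr(\tilde g\mid N)$ is an integer. Taking $\tilde g=\iota$ shows that $\iota$ acts as $-1$ on $N$. It also acts as $-1$ on $H^0(Y,\omega_Y)$: for $p\neq2$ because $H^0(X,\omega_X)=0$, and for $p=2$ because it is an involution.

The next lemma uses the double quadric model of E. Horikawa \cite{Horikawa}.

\begin{Lemma}\label{sign}
Let $U=\langle f_1,f_2\rangle$ be a hyperbolic plane. Then, $\sigma_U$ is an automorphism of $X$ that acts trivially on the bases of the fibrations defined by $f_1$ and $f_2$. Moreover, every lift of an element of $W(2)$ acts on $N$ and on $H^0(Y,\omega_Y)$ by one and the same sign.
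\end{Lemma}

\begin{proof}
Let $\psi_1,\psi_2$ be the corresponding fibrations of $Y$. The morphism $\rho=(\psi_1,\psi_2)\colon Y\to\PP^1\times\PP^1$ has degree $\pi^*f_1.\pi^*f_2=2$, and it is finite since $f_1+f_2$ is ample. It is separable, since it maps a smooth fiber of $\psi_1$ onto $\PP^1$, whereas purely inseparable maps of smooth curves preserve the genus. Its covering involution $\tau$ commutes with $\iota$, because $\iota$ descends to $\PP^1\times\PP^1$.

From $1+\tau^*=\rho^*\rho_*$, we see that $\tau$ acts as $-1$ on $(\pi^*U)^\perp\subseteq H^2(Y)$ and, as $\PP^1\times\PP^1$ has no regular $2$-forms, on $H^0(Y,\omega_Y)$. Hence, $\tau$ descends to an automorphism of $X$ which induces $\sigma_U$ and acts trivially on both bases. By Theorems \ref{faithful} and \ref{coble}, every lift of an element of $W(2)$ is a product of involutions $\tau$ and possibly $\iota$. Each factor acts as $-1$ on both $N$ and $H^0(Y,\omega_Y)$.
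\end{proof}

Let $\chi\colon\Aut(X)\to k^\times$ be the character of the action on $H^0(X,\omega_X^{\otimes2})=H^0(Y,\omega_Y)^{\otimes 2}$. Lemma \ref{sign} shows that $\chi$ is trivial on $W(2)$, as was also observed in \cite[Lemma 6.1]{Martin}.

\section{Automorphisms of elliptic fibrations}\label{fibrations}

In this section, we show that the stabilizer of an elliptic fibration contributes at most four elements to $\eAut(X)$. We use the following notation:
\begin{itemize}
\item $f$ is a null vector, and $F$, $F'$, $\phi$, $\psi$ are as in Section \ref{fibrationfacts}.
\item $C$ is the generic fiber of $\phi$, a curve over $K=k(\PP^1)$, and $E$ is its Jacobian.
\item $A\subseteq\Aut(X)$ is the stabilizer of $f$, and $B\subseteq\Aut(\PP^1)$ is its image under the action on the base of $\phi$.
\end{itemize}

We begin with characteristic $2$. The idea of using the supersingular fibers comes from the proof of \cite[Corollary 4.5]{Martin}.

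\begin{Lemma}\label{chartwo}
If $p=2$, then $E$ is ordinary and $B$ is trivial.
\end{Lemma}

\begin{proof}
Choose a coordinate $s$ on the base of $\psi$ in which $\iota$ is $s\mapsto s+1$. The $\iota$-stable fiber $\pi^{-1}(F)$ lies over $\infty$. The action of Frobenius on $R^1\psi_*\OO_Y\cong\OO(-2)$ is a map $\OO(-4)\to\OO(-2)$, the Hasse invariant. It does not vanish at $\infty$, since $\pi^{-1}(F)$ is an ordinary elliptic curve or a cycle of two rational curves. Thus, the generic fiber of $\psi$ is ordinary, and so is $E$.

The zero set of the Hasse invariant has one or two points, avoids $\infty$ and is $\iota$-stable. It is therefore of the form $\{s_0,s_0+1\}$. Both lifts of $g\in A$ preserve this set and fix $\infty$. One of them fixes all three points, hence acts trivially on the base of $\psi$.
\end{proof}

Next, we treat the kernel of $A\to B$. This is a condensed form of the argument of \cite[Section 2 and Lemma 4.4]{Martin}.

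\begin{Lemma}\label{kernel}
Let $g\in\ker(A\to B)$. Then, $g$ acts on $E$ as $\pm1$, and $g\in W(2)$. If the sign is $-1$, then $g$ is an involution and acts as $-1$ on $f^\perp/\ZZ f$.
\end{Lemma}

\begin{proof}
The components of the fibers of $\phi$ generate the subgroup $\langle F,K_X\rangle\subseteq\Pic(X)$. Hence, $\Pic(C)=L/\ZZ f$, and the degree $2(x.f)$ of any class $x$ on $C$ is even. The Brauer group of $K$ vanishes by Tsen's theorem, so $E(K)=\Pic^0(C)=f^\perp/\ZZ f$. This group is torsion free.

Let $u$ be the automorphism of $E$ induced by $g$. If $u\neq\pm1$, then $u$ has order $3$, $4$ or $6$, and the fixed scheme of $g$ on $C$ is a divisor of degree $\deg(1-u)=3$, $2$ or $1$, respectively. Since this degree is even, $u$ has order $4$. For $p=2$, this is impossible because $E$ is ordinary. For $p\neq2$, the non-zero point of $\ker(1-u)$ would be a torsion point of $E(K)$. So, $u=\pm1$. If $u=-1$, then $g$ has the form $z\mapsto a-z$ over $\overline K$, which gives the last assertion.

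For a hyperbolic plane $U\ni f$, the element $\sigma_U\in W(2)$ lies in $\ker(A\to B)$ and acts as $-1$ on $f^\perp/\ZZ f$. To prove that $g\in W(2)$, we may therefore assume that $u=1$. Then, $g$ is the translation by some $a\in E(K)$, and it sends $x\in\Pic(C)$ to $x+2(x.f)a$. Consequently, $g$ acts on $V$ as $v\mapsto v+l(v)\bar f$ for a linear form $l$. Since $g$ preserves $q$, we have $l(v)\,(v.\bar f)=0$ for all $v$. The vectors with $v.\bar f=1$ span $V$, so $l=0$.
\end{proof}

Now, let $p\neq2$. Choose rational $2$-forms $\eta$ and $\eta'$ on $X$ with divisors $F'-F$ and $F-F'$. They are unique up to scalars. The function $t=\eta'/\eta$ has divisor $2F-2F'$, so it is a coordinate on the base of $\phi$, while the product $\eta\eta'$ spans $H^0(X,\omega_X^{\otimes2})$. Let $A_0\subseteq A$ be the subgroup, of index at most $2$, that preserves both $F$ and $F'$. For $g\in A_0$, write $g^*\eta=\alpha\eta$ and $g^*\eta'=\alpha'\eta'$. Then,
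\begin{equation}\label{characters}
g^*t=\lambda t\quad\text{with}\quad\lambda=\alpha'/\alpha,\qquad\text{and}\qquad\chi(g)=\alpha\alpha'.
\end{equation}
If $\lambda=1$, then $\alpha$ is the sign of Lemma \ref{kernel}, because $\eta=dt\wedge\theta$ for a non-zero regular $1$-form $\theta$ on $C$.

\begin{Proposition}\label{base}
Let $p\neq2$. Then, $\alpha^4=\alpha'^4=1$ for every $g\in A_0$, and $|B|$ divides $4$.
\end{Proposition}

\begin{proof}
The residue of $\eta$ along $F$ spans $H^0(F,\omega_F)$, which is dual to the tangent space $H^1(F,\OO_F)$ of $\Pic^0(F)$. So, $g$ acts on this tangent space by $\alpha^{-1}$. On the other hand, $g$ fixes the point $\omega_X|_F\in\Pic^0(F)$ of order $2$. A group automorphism with this property has order dividing $4$. This is clear for $\GG_m$. For an elliptic curve $y^2=x^3+ax^2+bx$ with the point $(0,0)$, the automorphism is $(x,y)\mapsto(c^2x,c^3y)$, and $b\neq0$ forces $c^4=1$. Hence, $\alpha^4=1$, and likewise $\alpha'^4=1$. By \eqref{characters}, we get
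$$
\lambda^4=1\qquad\text{and}\qquad\lambda^2=\chi(g)^2.
$$

If $A=A_0$, the first equation finishes the proof. Otherwise, $A$ is generated by the elements $h\in A\setminus A_0$. Such an $h$ acts on the base by an involution $t\mapsto c/t$. So, $h^2\in W(2)$ by Lemma \ref{kernel}, and $\chi(h)^2=1$. Thus, $\chi^2$ is trivial on $A$, and the second equation gives $\lambda=\pm1$ on $A_0$. Again, $|B|$ divides $4$.
\end{proof}

\begin{Corollary}\label{stabilizer}
The stabilizer in $\eAut(X)$ of the singular vector $\bar f$ is the image of $A$. Its order divides $4$, and it is trivial if $p=2$.
\end{Corollary}

\begin{proof}
The first statement follows from Proposition \ref{orbits}. By Lemma \ref{kernel}, the image of $A$ is a quotient of $B$. Now, apply Proposition \ref{base} and Lemma \ref{chartwo}.
\end{proof}

\section{Extra automorphisms of unnodal Enriques surfaces}\label{automorphisms}

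\subsection{The order of the extra automorphism group}
It remains to deal with the prime divisors of $527$. As in \cite[Theorem 4.1]{Martin}, the reason they do not occur is that $N$ is too small. Usually, one passes from $N$ to $V$ by gluing discriminant groups (see \cite{BarthPeters}, \cite{MOR}). The following observation replaces this, and it holds for $p=2$ as well.

\begin{Lemma}\label{parity}
For every lift $\tilde g$ of $g\in\Aut(X)$, we have $\tr(g\mid L)\equiv\tr(\tilde g\mid N)\pmod 2$.
\end{Lemma}

\begin{proof}
Both $\Gamma_{\tilde g}$ and $\Delta$ are stable under the free involution $\iota\times\iota$ of $Y\times Y$. Hence, they are pullbacks of cycles along the \'etale double cover $Y\times Y\to(Y\times Y)/(\iota\times\iota)$, and $\Gamma_{\tilde g}.\Delta$ is even. The claim follows from \eqref{lefschetz}.
\end{proof}

\begin{Proposition}\label{large}
The group $\eAut(X)$ has no element of order $17$ or $31$.
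\end{Proposition}

\begin{proof}
Suppose that the image $\bar g\in\eAut(X)$ of $g$ has order $r\in\{17,31\}$, and let $\tilde g$ be a lift of $g$. By Lemma \ref{sign}, $\tilde g^r$ acts on $N$ as $\pm1$. After squaring $g$ and $\tilde g$, we may assume that it acts as $1$. The trace of $\tilde g$ on $N$ is an integer, so the $r-1$ primitive $r$-th roots of unity occur with equal multiplicities among its eigenvalues. As $r-1>12$, they do not occur, and $\tilde g$ is the identity on $N$.

By Lemma \ref{parity}, all powers of $\bar g$ have trace $0$ on $V$. If $\xi\in\overline{\FF}_2$ is an eigenvalue of $\bar g$ of multiplicity $m_\xi$, then
$$
r\,m_\xi=\sum_{j=0}^{r-1}\xi^{-j}\tr(\bar g^j\mid V)=0\quad\text{in }\overline{\FF}_2,
$$
so $m_\xi\geq2$. Being non-trivial of odd order, $\bar g$ has an eigenvalue $\xi\neq1$. Since $\bar g$ is an isometry defined over $\FF_2$, the six distinct elements $\xi^{\pm1},\xi^{\pm2},\xi^{\pm4}$ are all eigenvalues. This gives $10=\dim V\geq12$, a contradiction.
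\end{proof}

\begin{Corollary}[= Theorem \ref{mainA}]\label{CorollaryA}
The order of $\eAut(X)$ divides $4$, and it is $1$ if $p=2$.
\end{Corollary}

\begin{proof}
By Corollary \ref{stabilizer}, an element of odd prime order fixes none of the $17\cdot31$ singular vectors. Its order is therefore $17$ or $31$, which Proposition \ref{large} excludes. Hence, $\eAut(X)$ is a $2$-group. Since $527$ is odd, it fixes a singular vector, and Corollary \ref{stabilizer} applies to the whole group.
\end{proof}

\subsection{The action on the bicanonical form}
For $p=2$, Theorem \ref{mainC} follows from Theorem \ref{mainA}, so we assume $p\neq2$ in this subsection. The space $P=\Pic(X)/2\Pic(X)$ has dimension $11$, and $P/\langle K_X\rangle=V$. Unlike $V$, it distinguishes the two half-fibers of a fibration.

\begin{Lemma}\label{picmodtwo}
The group $W(2)$ acts trivially on $P$.
\end{Lemma}

\begin{proof}
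It suffices to treat $\sigma=\sigma_U$. Let $F_1,F_2$ be half-fibers whose classes span $U$. They are preserved by $\sigma$, so it is enough to show that $\sigma^*D=-D$ for $D\in\Pic(X)$ orthogonal to $U$. We know that $D+\sigma^*D\in\{0,K_X\}$. For the fibration $|2F_1|$, the involution $\sigma$ has $\lambda=1$ and $\alpha=-1$. It thus induces a non-trivial involution of the group $\Pic^0(F_1)$, which must be $-1$. So, $D+\sigma^*D$ is trivial on $F_1$, whereas $K_X$ is not.
\end{proof}

\begin{Theorem}[= Theorem \ref{mainC}]\label{TheoremC}
The character $\chi\colon\eAut(X)\to k^\times$ is injective.
\end{Theorem}

\begin{proof}
If not, then its kernel contains an element $\bar g$ of order $2$, by Corollary \ref{CorollaryA}. By Lemma \ref{picmodtwo}, $\bar g$ acts on $P$. Let $V_0\subseteq V$ be the image of the fixed space of $\bar g$ in $P$, and let $I=(\bar g-1)V$. Since $(\bar g-1)^2=0$ on $P$, we have $I\subseteq V_0$ and $\dim V_0\geq 6-1=5$.

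\medskip
\noindent\textbf{Claim:} If $\bar f\in V_0$ is singular, then $\dim I=4$ and $\bar f\notin I$.
\medskip

Lift $\bar f$ to a null vector $f$, and represent $\bar g$ by an automorphism $g$ that fixes $f$. The classes of $F$ and $F'$ are the two preimages of $\bar f$ in $P$, and $g$ fixes one of them. So, $g\in A_0$. In \eqref{characters}, we have $\alpha\alpha'=1$, hence $\lambda=\alpha^{-2}$. As $\lambda\neq1$ by Lemma \ref{kernel} and $\alpha^4=1$, we find $\lambda=\alpha^2=-1$. Therefore, $g^2$ acts trivially on the base and as $-1$ on $E$. By Lemma \ref{kernel}, it is an involution acting as $-1$ on $f^\perp/\ZZ f$. It acts trivially on $\ZZ f$ and $L/f^\perp$, so its eigenlattices $L_+$ and $L_-$ have ranks $2$ and $8$.

Since $g^2\in W(2)$, we have $\frac12(x\pm g^2x)\in L$ for all $x\in L$, that is, $L=L_+\oplus L_-$. The unimodular lattice $L_+\ni f$ is a hyperbolic plane, and $g$ is the identity on it because it fixes $f$. On $L_-$, we have $g^2=-1$, so $L_-\cong\ZZ[i]^4$ with $g$ acting as $i$. Thus, $I=(i-1)L_-/2L_-$, which proves the Claim.

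By the Chevalley--Warning theorem, every subspace of $V$ of dimension at least $3$ contains a singular vector. The Claim, applied to a singular vector of $V_0$, gives $\dim I=4$. But then $I\subseteq V_0$ itself contains a singular vector, contrary to the Claim.
\end{proof}

\section{Deformation theory and moduli}\label{moduli}

In this section, Enriques surfaces are not assumed to be unnodal unless we say so. A \emph{family} is a smooth proper morphism $\mathcal X\to S$ whose geometric fibers are Enriques surfaces. Our statements are \'etale local on the base, so we take $S$ to be a scheme of finite type over $k$. We use the following facts:
\begin{itemize}
\item A K3 surface $Y$ has $H^0(Y,T_Y)=H^0(Y,\Omega^1_Y)=0$, and its Hodge--de Rham spectral sequence degenerates. If $p>0$, then $H^2_{\rm cris}(Y)$ is free over the Witt vectors, with reduction $H^2_{\rm dR}(Y)$ modulo $p$ (see \cite[Section 1]{Deligne}).
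\item By Serre duality and Riemann--Roch, it follows that $h^i(X,T_X)=0,10,0$ for $i=0,1,2$. So, $X$ has a universal formal deformation, whose base is smooth of dimension $10$.
\item In a family, $\Pic^\tau_{\mathcal X/S}$ is finite and flat of order $2$, and $\Pic_{\mathcal X/S}/\Pic^\tau_{\mathcal X/S}$ is locally constant (see \cite[Section 4]{Liedtke}). Hence, after an fppf base change, which can be taken \'etale if $p\neq2$, the family is \emph{marked}: there are line bundles on $\mathcal X$ that identify the numerical lattice of every geometric fiber with $E_{10}$.
\end{itemize}

\begin{Definition}
A family is \emph{modular} if $S$ is smooth and the Kodaira--Spencer map is bijective at every point. A property holds for a \emph{generic} Enriques surface if it holds over a dense open subset of the base of every modular family.
\end{Definition}

The base of a modular family has dimension $10$. A family that induces the universal formal deformation at a point is modular in a neighborhood of that point, so this is the setting of \cite[Corollary 5.5]{Martin}.

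The following proposition is well known, and we include a proof for completeness. Its first step is a lemma usually attributed to E. Looijenga.

\begin{Proposition}\label{open}
In a modular family, the unnodal fibers lie over a dense open subset of $S$, and all other fibers contain a $(-2)$-curve.
\end{Proposition}

\begin{proof}
Let $R$ be a $(-2)$-curve on an Enriques surface $X$, so that $\pi^{-1}(R)$ is a disjoint union of two $(-2)$-curves $R_1,R_2$. If $(R+2D)^2=-2$, then $(R_1+\pi^*D)^2=-2$. By Riemann--Roch, one of $\pm(R_1+\pi^*D)$ is effective, and hence so is one of $\pm(R+2D)$. Choose a finite set $\Sigma=-\Sigma$ of vectors of square $-2$ in $E_{10}$ that represents all such vectors modulo $2$. Then, a fiber of a marked family contains a $(-2)$-curve if and only if some element of $\Sigma$ is the class of an effective divisor on it. This is a closed condition by semicontinuity, and closedness descends along fppf covers.

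Suppose that the unnodal locus is not dense. Then, a geometric generic fiber contains a $(-2)$-curve. This curve is infinitesimally rigid, so it is defined over a separable extension and spreads out over an \'etale $S$-scheme. At a closed point, we obtain a $(-2)$-curve $R\subseteq X$ that extends to every first order deformation of $X$. In other words, the map $H^1(X,T_X)\to H^1(R,\OO_R(R))\cong k$ is zero. The sequence
$$
0\to T_X(-\log R)\to T_X\to\OO_R(R)\to0
$$
and Serre duality then yield a non-zero section of $\Omega^1_X(\log R)\otimes\omega_X$.

By the residue theorem, a logarithmic $1$-form on a surface, with residues $a_i$ along disjoint smooth curves $Z_i$, satisfies $\sum a_i(Z_i.D)=0$ in $k$ for every divisor $D$. If $p\neq2$, apply this to the pullback of our section to $Y$, with $D=R_1$ and $D=R_2$. If $p=2$, then $\omega_X$ is trivial, and we apply it on $X$ to a divisor with $R.D=1$, which exists by unimodularity. In both cases, the residues vanish. This contradicts $H^0(Y,\Omega_Y^1)=0$.
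\end{proof}

Theorem \ref{mainC} limits the directions in which an extra automorphism can deform. The first bound below already suffices for Theorem \ref{mainB}.

\begin{Lemma}\label{tangent}
Let $p\neq 2$, let $X$ be unnodal, and let $g\in\Aut(X)\setminus W(2)$. Then, $\dim H^1(X,T_X)^g\leq5$. If $g$ has order $4$ in $\eAut(X)$, then $\dim H^1(X,T_X)^g\leq2$.
\end{Lemma}

\begin{proof}
Since $\omega_X^{-1}\cong\omega_X$, the wedge product
$$
H^1(X,T_X)\times H^1(X,T_X)\to H^2(X,\omega_X^{-1})=H^0(X,\omega_X^{\otimes2})^\vee
$$
is a perfect pairing by Serre duality. By Theorem \ref{TheoremC}, $g$ acts non-trivially on the target. So, $H^1(X,T_X)^g$ is orthogonal to itself and has dimension at most $5$.

Now, assume that $g$ has order $4$ in $\eAut(X)$. By Theorem \ref{TheoremC}, a lift $\tilde g$ acts on $H^0(Y,\omega_Y)$ by a primitive $8$-th root of unity $\zeta$. Formula \eqref{lefschetz} and the proof of Lemma \ref{sign} are valid in any Weil cohomology, and we use them in de Rham cohomology if $p=0$ and in rational crystalline cohomology if $p>0$. They show that $\tilde g^4=-1$ on $N$ and that all powers of $\tilde g$ have integral trace on $N$. The characteristic polynomial of $\tilde g$ on $N$ is thus rational, and so it equals $(x^4+1)^3$.

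As $N$ is the $(-1)$-eigenspace of $\iota$ and $p\neq2$, this is also the characteristic polynomial of $\tilde g$ on the $(-1)$-eigenspace $H^2_{\rm dR}(Y)^-$. So, $\zeta$ occurs there three times. It occurs once on $H^0(Y,\omega_Y)$, hence at most twice on $H^1(Y,\Omega_Y^1)^-$. Finally, contraction with a non-zero regular $2$-form on $Y$ identifies $H^1(X,T_X)^g$ with the $\zeta$-eigenspace of $\tilde g$ in $H^1(Y,\Omega^1_Y)^-$.
\end{proof}

\begin{Corollary}[= Theorem \ref{mainB}]\label{CorollaryB}
Let $\mathcal X\to S$ be a modular family of unnodal Enriques surfaces, and set
$$
\mathcal Z_j=\{s\in S(k)\ :\ |\eAut(\mathcal X_s)|\geq j\}.
$$
Then, $\dim S=10$, $\dim\overline{\mathcal Z_2}\leq5$ and $\dim\overline{\mathcal Z_4}\leq2$. Consequently, a generic Enriques surface is unnodal and has automorphism group $W(2)$.
\end{Corollary}

\begin{proof}
If $p=2$, then $\mathcal Z_2$ and $\mathcal Z_4$ are empty by Theorem \ref{mainA}. So, let $p\neq2$. After an \'etale base change, we may assume that the family is marked and that some $h\in E_{10}$ is relatively ample. For $w\in W$, let $\mathcal A_w\subseteq\Aut_{\mathcal X/S}$ be the open and closed subscheme of pairs $(s,g)$ such that $g\in\Aut(\mathcal X_s)$ induces $w$. It is of finite type, since the Hilbert polynomial of the graph of $g$ depends only on $(h+wh)^2$.

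A tangent vector to $\mathcal A_w$ at $(s,g)$ consists of a vector $v\in T_sS=H^1(\mathcal X_s,T_{\mathcal X_s})$ and an extension of $g$ to the corresponding first order deformation. Such an extension exists only if $g$ fixes $v$, and it is unique because $\mathcal X_s$ has no vector fields. By Lemma \ref{tangent}, $\dim\mathcal A_w\leq5$ (resp.\ $\leq2$) if $w$ has order $2$ (resp.\ $4$) modulo $W(2)$.

Choose representatives $w$ for the finitely many cosets of $W(2)$ in $W$. Every $\Aut(\mathcal X_s)$ is a union of such cosets, and $\eAut(\mathcal X_s)$ is cyclic of order dividing $4$. Hence, for $j\in\{2,4\}$, the set $\mathcal Z_j$ is covered by the images of the finitely many $\mathcal A_w$ for which $w$ has order $j$ modulo $W(2)$. This proves the bounds. The last statement follows from them and Proposition \ref{open}.
\end{proof}

\end{document}
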